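\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mbfa}{\mathbf{a}}
\newcommand{\mbfb}{\mathbf{b}}
\newcommand{\mbfd}{\mathbf{d}}
\newcommand{\mbfe}{\mathbf{e}}
\newcommand{\Xfv}{\mathfrak{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Flags}{\mathscr{F}\!\ell}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Double flag varieties of Levi type]{A short proof of the classification
of double flag varieties of Levi type with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
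For a Levi subgroup $L$ of $G=\GL_n$, Fresse and Nishiyama determined the
double flag varieties $L/Q\times G/P$ on which $L$ has finitely many orbits.
We give a short, self-contained proof of their theorem. It treats all Levi
subgroups at once, works in any characteristic, and needs only the Jordan
normal form and dimension counting.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field, of any characteristic. Take a
connected reductive group $G$ over $\K$, a Levi subgroup $L$, and parabolic
subgroups $P\subset G$ and $Q\subset L$. The product
\[
\Xfv=L/Q\times G/P,
\]
on which $L$ acts diagonally, is a \emph{double flag variety of Levi type}.
It is said to be \emph{of finite type} if the set of its $L$-orbits is finite.
The following question is studied in \cite{FN}.

\begin{problem}\label{problem}
Which double flag varieties of Levi type are of finite type?
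\end{problem}

From now on $G=\GL_n$ and $L=\GL_{p_1}\times\cdots\times\GL_{p_m}$, where
$p_i\geq1$ and $p_1+\cdots+p_m=n$. Write $Q=Q_1\times\cdots\times Q_m$. Let
$\mbfa_i=(a_{i1},\ldots,a_{is_i})$ list the sizes of the diagonal blocks of
$Q_i$, let $\mbfd=(d_1,\ldots,d_k)$ list those of $P$, and put
$\delta=\min\{d_1,\ldots,d_k\}$. Then
\begin{equation}\label{eq:X}
\Xfv=\Flags(\mbfa_1)\times\cdots\times\Flags(\mbfa_m)\times\Flags(\mbfd),
\end{equation}
where $\Flags(\mbfd)$ is the variety of flags whose successive quotients have
dimensions $d_1,\ldots,d_k$. A parabolic subgroup is \emph{maximal} if it has
exactly two blocks, and \emph{mirabolic} if in addition one of them has size
$1$.

In this setting Problem \ref{problem} was solved in several steps.
\begin{itemize}
\item[(a)] The case $m=1$ is covered by the Bruhat decomposition.
\item[(b)] The case $m=2$ is due to Homma \cite{Homma}; see also
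\cite[Corollary 8.6]{Overview}. Following Magyar--Weyman--Zelevinsky
\cite{MWZ}, the problem is reduced, through Kac's theorem on quiver
representations \cite{Kac}, to the positivity of a quadratic form. Positivity
is then obtained from the classification in \cite{MWZ} and ten further
estimates.
\item[(c)] Duckworth's classification \cite{Duckworth} shows that finite type
forces a proper $P$ to be maximal if $m=3$ and mirabolic if $m\geq4$.
\item[(d)] Fresse and Nishiyama \cite{FN} settled the case $m=3$, again
through Kac's theorem, by estimating the quadratic form in eight separate
cases.
\end{itemize}
Together these give the theorem below, which we reprove without using any of
(a)--(d).

\begin{theorem}[{\cite[Theorem 1.2]{FN}}]\label{T:main}
Assume that $P\neq G$. Then $\Xfv$ is of finite type exactly in the following
cases.
\begin{itemize}
\item[\rm (A)] $m=1$.
\item[\rm (B)] $m=2$, and a row of Table \ref{table:2} applies for some
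numbering of the factors of $L$.
\item[\rm (C)] $m=3$, $P$ is maximal, and a row of Table \ref{table:3} applies
for some numbering of the factors of $L$.
\item[\rm (D)] $m\geq4$ and $P$ is mirabolic.
\end{itemize}
\end{theorem}

\begin{table}[htbp]
\caption{The case $m=2$ ($P$ has $k$ blocks, the smallest of size $\delta$)}
\label{table:2}
\begin{tabular}{|l||c|c|c|}
\hline
 & $P$ & $Q_1$ & $Q_2$ \\ \hline\hline
B1 & $k=2$ & any & any \\ \hline
B2 & $k=3$ & maximal & $\leq4$ blocks \\ \hline
B3 & $k=3$ & $\GL_{p_1}$ or mirabolic & any \\ \hline
B4 & $k=3$, some $d_l=2$ & $\GL_{p_1}$ or maximal & any \\ \hline
B5 & $k=3$, $\delta=1$ & any & any \\ \hline
B6 & $k=4$ & $\GL_2$ & any \\ \hline
B7 & $k=4$ & $\GL_{p_1}$ & $\leq4$ blocks \\ \hline
B8 & $k=4$, $\delta=1$ & $\GL_{p_1}$ & any \\ \hline
B9 & $k=5,6$ & $\GL_{p_1}$ & maximal \\ \hline
B10 & any & $\GL_1$ & any \\ \hline
B11 & any & $\GL_2$ & maximal \\ \hline
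B12 & any & $\GL_{p_1}$ & $\GL_{p_2}$ or mirabolic \\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\caption{The case $m=3$ ($P$ is maximal)}\label{table:3}
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $P$ & $Q_1$ & $Q_2$ & $Q_3$ \\ \hline\hline
C1 & $\delta\leq2$ & any & any & any \\ \hline
C2 & $\delta=3$ & $\GL_{p_1}$ & any & any \\ \hline
C3 & $\delta=4,5$ & $\GL_{p_1}$ & maximal & any \\ \hline
C4 & any & $\GL_1$ & any & any \\ \hline
C5 & any & $\GL_2$ & maximal & any \\ \hline
C6 & any & $\GL_{p_1}$ & $\GL_{p_2}$ or mirabolic & any \\ \hline
C7 & any & $\GL_{p_1}$ & maximal & $\leq4$ blocks \\ \hline
\end{tabular}
\end{table}

\begin{remark}
In \cite{FN} the field has characteristic zero. That paper also parametrizes
the orbits in case (C), a question which we do not consider.
\end{remark}

\subsection*{Outline of the arguments}
In Section \ref{section:2} we compute the dimension of the variety of pairs
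formed by a point of $\Xfv$ and an endomorphism preserving it. This one
computation gives both directions of a finiteness criterion in terms of the
Tits form (Theorem \ref{T:criterion}), with no appeal to quivers, Kac's theorem
or the Krull--Schmidt theorem. A criterion of this shape goes back to
\cite{MWZ}, and it appears in \cite{Homma} for $m=2$ and in \cite{FN} for
$m=3$. Sorting such pairs by Jordan type is an idea borrowed from the theory of
quivers; see \cite{KR}, \cite[\S6]{CB.notes} and, over finite fields,
\cite{Hua}.

In Section \ref{section:3} we show that a minimal dimension vector violating
the criterion yields a solution of the equation $\sum_i(1-1/r_i)=2$ in positive
integers. The argument, adapted from the proof of Ovsienko's theorem on
critical quadratic forms (see \cite[\S1.0]{Ringel}), replaces all the estimates
in (b) and (d). It produces eleven obstructions, from which Theorem
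\ref{T:main} is read off.

\section{The variety of invariant flags}\label{section:2}

Fix the lengths $s_1,\ldots,s_m,k$, and write $|\mbfa|$ for the sum of the
entries of a sequence $\mbfa$. Let $\Lambda$ be the additive monoid of tuples
$\lambda=(\mbfa_1,\ldots,\mbfa_m;\mbfd)$ of sequences of nonnegative integers,
of these lengths, such that
\[
|\mbfa_1|+\cdots+|\mbfa_m|=|\mbfd|=:|\lambda|.
\]
A \emph{summand} of $\lambda$ is a nonzero $\mu\in\Lambda$ with
$\mu\leq\lambda$ entrywise; then $\lambda-\mu\in\Lambda$. A \emph{unit} is an
element $\varepsilon\in\Lambda$ with $|\varepsilon|=1$. Removing units one at a
time, we see that $\lambda$ is a sum of $|\lambda|$ units, the first of which
can be any unit summand of $\lambda$.

Given $\lambda\in\Lambda$, put $p_i=|\mbfa_i|$ and $n=|\lambda|$, and take
$V=V_1\oplus\cdots\oplus V_m$ with $\dim V_i=p_i$. The group
$L=L(\lambda)=\prod_i\GL(V_i)$ acts on the variety $\Xfv=\Xfv(\lambda)$ of
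\eqref{eq:X}, whose points consist of a flag in each $V_i$ and a flag in $V$.
We count the ambient space as the last member of each flag. Since
\begin{equation}\label{eq:dimFl}
\dim\Flags(\mbfd)=\sum_{j<k}(d_1+\cdots+d_j)\,d_{j+1}
=\frac12\Big(n^2-\sum_l d_l^2\Big),
\end{equation}
the \emph{Tits form} $q(\lambda):=\dim L(\lambda)-\dim\Xfv(\lambda)$ is given by
\begin{equation}\label{eq:q}
2q(\lambda)=\sum_i p_i^2+\sum_{i,j}a_{ij}^2+\sum_l d_l^2-n^2.
\end{equation}
In particular $q(\varepsilon)=1$ for every unit $\varepsilon$.

Let $\mathfrak{l}=\prod_i\End_\K(V_i)\subset\End_\K(V)$, and consider the
closed subset
\[
Z=\{(x,\xi)\in\Xfv\times\mathfrak{l}:\ \xi(F)\subset F
\text{ for every member $F$ of every flag of $x$}\}.
\]
All dimensions below are computed with the theorem on the dimension of fibers,
applied to constructible sets.

\begin{lemma}\label{L:Z}
The variety $\Xfv$ is of finite type if and only if $\dim Z\leq\dim L$.
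\end{lemma}

\begin{proof}
The fiber of $Z\to\Xfv$ over $x$ is a vector space in which the stabilizer of
$x$ in $L$ is a nonempty open subset. Its dimension is therefore
$\dim L-\dim(L\cdot x)$. If $\Xfv_e$ denotes the union of the orbits of
dimension $e$, which is locally closed, we get
\begin{equation}\label{eq:modality}
\dim Z-\dim L=\max_{\Xfv_e\neq\emptyset}\,(\dim\Xfv_e-e).
\end{equation}
If $\Xfv_e$ is a finite union of orbits, then $\dim\Xfv_e\leq e$. Conversely,
if $\dim\Xfv_e\leq e$, the closure of each orbit in $\Xfv_e$ is an irreducible
component of $\overline{\Xfv_e}$. Distinct orbits have distinct closures, so
there are only finitely many of them.
\end{proof}

To compute $\dim Z$ we use the Jordan normal form. For a finite-dimensional
$\K[T]$-module $M$ and a pair $\tau=(c,t)\in\K\times\mathbb{Z}_{\geq1}$, set
\[
\dim_\tau M=\dim\big(\ker(T-c)^t/\ker(T-c)^{t-1}\big).
\]
This is the number of Jordan blocks of $M$ with eigenvalue $c$ and size at
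least $t$. These numbers are additive on direct sums, determine $M$ up to
isomorphism, and add up to $\dim M$. For a submodule $N\subset M$ we have
$\dim_\tau N\leq\dim_\tau M$, because the above quotient for $N$ embeds in the
one for $M$. Finally, for any two modules,
\begin{equation}\label{eq:Hom}
\dim\Hom_{\K[T]}(N,M)=\sum_\tau\dim_\tau N\cdot\dim_\tau M.
\end{equation}
Indeed, by additivity it is enough to take two Jordan blocks, and then both
sides are equal to the smaller size if the eigenvalues agree, and to $0$
otherwise.

Let $(x,\xi)\in Z$, and let $T$ act by $\xi$. Every member of a flag of $x$ is
then a submodule of $V$. The entries of $\lambda$ are the jumps of $\dim$ along
these flags; define $\lambda_\tau$ by taking the jumps of $\dim_\tau$ instead.
The properties just listed show that
\[
\lambda_\tau\in\Lambda\quad\text{and}\quad\lambda=\sum_\tau\lambda_\tau.
\]
We call the family $(\lambda_\tau)_\tau$ the \emph{Jordan type} of $(x,\xi)$.
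It records exactly the isomorphism classes of all members of the flags of $x$.

\begin{lemma}\label{L:type}
Let $(x,\xi)\in Z$ have Jordan type $(\lambda_\tau)_\tau$. The points of $Z$ of
this Jordan type form a constructible set of dimension
$\dim L-\sum_\tau q(\lambda_\tau)$.
\end{lemma}

\begin{proof}
Here $\Hom$ and $\Aut$ refer to $\K[T]$-modules. The Jordan type determines the
modules $V_i$ up to isomorphism, hence it determines the $L$-conjugacy class
$C$ of $\xi$. The centralizer of $\xi$ in $L$ is $\prod_i\Aut(V_i)$, so
\eqref{eq:Hom} gives
\[
\dim C=\dim L-\sum_\tau\sum_i(\dim_\tau V_i)^2
=\dim L-\sum_\tau\dim L(\lambda_\tau).
\]
Let $Y$ be the set of $y\in\Xfv$ such that $(y,\xi)$ lies in $Z$ and has the
given Jordan type. The set in the lemma is $L\cdot(Y\times\{\xi\})$, and it
maps onto $C$ with translates of $Y$ as fibers. So it suffices to show that $Y$
is constructible of dimension $\sum_\tau\dim\Xfv(\lambda_\tau)$.

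The set $Y$ is a product, with one factor for each flag
$F_1\subset\cdots\subset F_s$ of $x$. This factor consists of the flags of
submodules $F'_1\subset\cdots\subset F'_s=F_s$ with $F'_j\cong F_j$ for all
$j$. Consider the chains of injective homomorphisms
$F_1\to F_2\to\cdots\to F_s$; they form a nonempty open subset of
$\prod_{j<s}\Hom(F_j,F_{j+1})$. Taking images in $F_s$ maps this open set onto
our factor. A chain lying over $(F'_j)$ amounts to a choice of isomorphisms
$F_j\to F'_j$ for $j<s$, so the fibers are isomorphic to
$\prod_{j<s}\Aut(F_j)$. By \eqref{eq:Hom}, the factor is thus constructible of
dimension
\[
\sum_\tau\ \sum_{j<s}\dim_\tau F_j\cdot(\dim_\tau F_{j+1}-\dim_\tau F_j).
\]
By \eqref{eq:dimFl}, the inner sum is the dimension of the corresponding factor
of $\Xfv(\lambda_\tau)$. Adding over the $m+1$ flags gives the claim.
\end{proof}

\begin{theorem}\label{T:criterion}
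Let $\lambda\in\Lambda$ be nonzero.
\begin{enumerate}
\item We have $\dim Z-\dim L=\kappa$, where $\kappa$ is the maximum of
$\sum_{u=1}^r(1-q(\mu_u))$ over all decompositions
$\lambda=\mu_1+\cdots+\mu_r$ into summands, $r\geq1$.
\item The variety $\Xfv(\lambda)$ is of finite type if and only if
$q(\mu)\geq1$ for every summand $\mu$ of $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\chi$ be the morphism sending $(x,\xi)\in Z$ to the characteristic
polynomial of $\xi$ on $V$. Let $f$ be monic of degree $n$ with exactly $r$
distinct roots. Only finitely many Jordan types occur in $\chi^{-1}(f)$, as
$\lambda_{(c,t)}=0$ unless $f(c)=0$ and $t\leq n$. Each of them has at least
$r$ nonzero terms, since $\lambda_{(c,1)}\neq0$ for every root $c$; hence
$\kappa\geq r-\sum_\tau q(\lambda_\tau)$. Lemma \ref{L:type} now gives
$\dim\chi^{-1}(f)\leq\dim L+\kappa-r$. For each $r$ these polynomials $f$ form
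a constructible set of dimension $r$, so $\dim Z\leq\dim L+\kappa$.

Conversely, let $\lambda=\mu_1+\cdots+\mu_r$. Choose a point in each
$\Xfv(\mu_u)$ and form their direct sum, member by member; this is a point
$x\in\Xfv(\lambda)$. For distinct scalars $c_1,\ldots,c_r$, let $\xi$ act by
$c_u$ on the $u$-th summand. Then $(x,\xi)\in Z$, and the nonzero terms of its
Jordan type are $\lambda_{(c_u,1)}=\mu_u$. By Lemma \ref{L:type}, the fiber of
$\chi$ over $\prod_u(T-c_u)^{|\mu_u|}$ has dimension at least
$\dim L-\sum_u q(\mu_u)$. As the $c_u$ vary, these polynomials form a
constructible set of dimension $r$. Hence
$\dim Z\geq\dim L+\sum_u(1-q(\mu_u))$.

(2) By (1) and Lemma \ref{L:Z}, finite type means $\kappa\leq0$. This holds if
$q(\mu)\geq1$ for all summands $\mu$. If instead $q(\mu)\leq0$ for some summand
$\mu$, we write $\lambda$ as $\mu$ plus a sum of units and obtain
$\kappa\geq1-q(\mu)\geq1$.
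\end{proof}

\begin{remark}
By \eqref{eq:modality}, the number $\kappa$ is the modality (the number of
parameters) of the action of $L$ on $\Xfv$. For quivers, a maximum of the same
form occurs in \cite{CB.moment}.
\end{remark}

\section{A classification by minimal obstructions}\label{section:3}

We write $(b^s)$ for the sequence with $s$ entries equal to $b$, and
$\mbfa\succeq(b^s)$ if at least $s$ entries of $\mbfa$ are $\geq b$.

\begin{definition}
Let $\nu=(\mbfb_1,\ldots,\mbfb_t;\mbfe)$ be one of the tuples
$\nu_1,\ldots,\nu_{11}$ of Table \ref{table:obstructions}. We say that $\nu$
\emph{occurs} in $\lambda=(\mbfa_1,\ldots,\mbfa_m;\mbfd)\in\Lambda$ if
$\mbfd\succeq\mbfe$ and there are distinct indices $i_1,\ldots,i_t$ with
$\mbfa_{i_u}\succeq\mbfb_u$ for all $u$. Otherwise $\nu$ is \emph{avoided}.
\end{definition}

Thus $\nu$ occurs in $\lambda$ exactly when some summand of $\lambda$ turns
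into $\nu$ after deleting zeros (and empty sequences) and renumbering the
$\mbfa_i$. These operations do not change the value of \eqref{eq:q}.

\begin{table}[htbp]
\caption{The eleven obstructions}\label{table:obstructions}
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|l||l|c||c|l|}
\hline
 & \mbfb_1,\ldots,\mbfb_t & \mbfe & r_0 & r_1,\ldots,r_t \\ \hline\hline
\nu_1 & (1),\,(1),\,(1),\,(1) & (2^2) & 1 & 2,2,2,2 \\ \hline
\nu_2 & (1),\,(1),\,(1) & (1^3) & 2 & 2,2,2 \\
\nu_3 & (1^2),\,(1^2),\,(1^2) & (3^2) & 1 & 3,3,3 \\
\nu_4 & (2),\,(1^3),\,(1^3) & (4^2) & 1 & 2,4,4 \\
\nu_5 & (3),\,(2^2),\,(1^5) & (6^2) & 1 & 2,3,6 \\ \hline
\nu_6 & (1^3),\,(1^3) & (2^3) & 2 & 4,4 \\
\nu_7 & (2^2),\,(1^5) & (3^3) & 2 & 3,6 \\
\nu_8 & (1^2),\,(1^2) & (1^4) & 3 & 3,3 \\
\nu_9 & (3),\,(1^5) & (2^4) & 3 & 2,6 \\
\nu_{10} & (2),\,(1^3) & (1^5) & 4 & 2,4 \\
\nu_{11} & (3),\,(2^2) & (1^7) & 6 & 2,3 \\ \hline
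\end{array}$
\end{table}

The tuples $\nu_3,\nu_4,\nu_5$ appear in \cite{FN}, and
$\nu_6,\ldots,\nu_{11}$ in \cite{Homma}. The next proof derives the whole list,
and explains the last two columns of the table.

\begin{lemma}\label{L:minimal}
An element $\lambda\in\Lambda$ has a summand $\mu$ with $q(\mu)\leq0$ if and
only if one of $\nu_1,\ldots,\nu_{11}$ occurs in $\lambda$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:q} gives $q=0$ on each of the eleven tuples, which proves
the ``if'' part. For the converse, we replace $\lambda$ by a minimal summand
with $q\leq0$. Thus $q(\lambda)\leq0$, while $q\geq1$ on all other summands of
$\lambda$. Note that $\lambda$ is not a unit.

A unit summand $\varepsilon$ of $\lambda$ is given by choosing a nonzero entry
$a_{ij}$ and a nonzero entry $d_l$. Put
\[
w(\varepsilon)=p_i+a_{ij}+d_l-n.
\]
Subtracting $\varepsilon$ lowers each of $p_i,a_{ij},d_l,n$ by $1$, so
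\eqref{eq:q} gives $q(\lambda-\varepsilon)=q(\lambda)+1-w(\varepsilon)$. This
number is at least $1$ by minimality, whence
\[
3-n\leq w(\varepsilon)\leq q(\lambda)\leq0.
\]
In particular $n\geq3$. Now write $\lambda=\varepsilon_1+\cdots+\varepsilon_n$
as a sum of units. The index $i$, the pair $(i,j)$ and the index $l$ are chosen
by $p_i$, $a_{ij}$ and $d_l$ of these units, respectively. Hence, by
\eqref{eq:q},
\[
2q(\lambda)=w(\varepsilon_1)+\cdots+w(\varepsilon_n)\leq n\,q(\lambda).
\]
Since $n\geq3$, this forces $q(\lambda)=0$, and then $w(\varepsilon_u)=0$ for
all $u$. As $\varepsilon_1$ is an arbitrary unit summand, we conclude that
\[
p_i+a_{ij}=n-d_l\qquad\text{whenever $a_{ij}\neq0$ and $d_l\neq0$}.
\]
Both sides are therefore equal to a constant $h>0$. In particular, within each
of the sequences $\mbfa_1,\ldots,\mbfa_m,\mbfd$ the nonzero entries are all
equal. Let $r_i-1$ be their number in $\mbfa_i$, and $r_0+1$ their number in
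$\mbfd$. Then $h=r_ia_{ij}=r_0d_l$ for all nonzero entries, so that
$r_0,\ldots,r_m\geq1$ and, after deleting zeros,
\begin{equation}\label{eq:shape}
\mbfa_i=\big((h/r_i)^{r_i-1}\big),\qquad\mbfd=\big((h/r_0)^{r_0+1}\big).
\end{equation}
The relation $\sum_i|\mbfa_i|=|\mbfd|$ becomes
\[
\sum_{i=0}^m\Big(1-\frac1{r_i}\Big)=2.
\]
Each nonzero term lies in $[\frac12,1)$. So either there are four of them, all
equal to $\frac12$, or there are three, and the reciprocals of the
corresponding $r_i$ add up to $1$. Up to order, the $r_i$ different from $1$
are thus
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\]
The number $r_0$ is either $1$ or an entry of this tuple, which leaves
$2+2+3+4=11$ possibilities. Table \ref{table:obstructions} displays
\eqref{eq:shape} for each of them, with $h$ the least common multiple of the
$r_i$. Our $h$ is divisible by every $r_i$, so the corresponding tuple of the
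table occurs in $\lambda$.
\end{proof}

We can now prove Theorem \ref{T:main}, in the following more precise form.

\begin{theorem}\label{T:classification}
Let $\lambda=(\mbfa_1,\ldots,\mbfa_m;\mbfd)$ be the tuple of block sizes of $Q$
and of $P\neq G$. The following are equivalent:
\begin{enumerate}
\item $L/Q\times G/P$ is of finite type;
\item none of $\nu_1,\ldots,\nu_{11}$ occurs in $\lambda$;
\item one of the conditions {\rm (A)--(D)} of Theorem \ref{T:main} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2): Combine Theorem \ref{T:criterion}\,(2) and Lemma
\ref{L:minimal}.

(2)$\Leftrightarrow$(3): We spell out condition (2); every step below is an
equivalence. Recall that $Q_i$ has $s_i$ blocks and that $P$ has $k\geq2$
blocks, the smallest of size $\delta$. When $s_i\leq2$, the condition
$\mbfa_i\not\succeq(2^2)$ says that $Q_i$ is $\GL_{p_i}$ or mirabolic. Next to
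each alternative we name its row in the tables. Where the row is narrower than
the alternative, the difference is covered by the other rows named in the same
case.

\medskip\noindent
\emph{Case $m=1$.} No obstruction occurs, since each of them has $t\geq2$.

\medskip\noindent
\emph{Case $m\geq4$.} Avoiding $\nu_2$ means $k=2$, and then avoiding $\nu_1$
means $\delta=1$. For such $\mbfd$ the relation $\mbfd\succeq\mbfe$ fails in
every row of Table \ref{table:obstructions}. This gives (D).

\medskip\noindent
\emph{Case $m=3$.} Avoiding $\nu_2$ again means $k=2$, and then only
$\nu_3,\nu_4,\nu_5$ can occur. All three are avoided if $\delta\leq2$ (C1).
Otherwise, avoiding $\nu_3$ means that some $s_i$ is $1$, say $s_1=1$. Then
$\mbfa_1=(p_1)$ can only be matched with the sequence $(2)$ of $\nu_4$ or the
sequence $(3)$ of $\nu_5$, and both tuples are avoided if $\delta=3$ (C2) or
$p_1=1$ (C4). If $\delta\geq4$ and $p_1\geq2$, avoiding $\nu_4$ means that
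$s_2$ or $s_3$ is at most $2$, say $s_2\leq2$. In that situation $\nu_5$ is
avoided if and only if
\[
\delta\leq5\ \text{(C3)},\quad p_1=2\ \text{(C5)},\quad
\mbfa_2\not\succeq(2^2)\ \text{(C6)}\quad\text{or}\quad s_3\leq4\ \text{(C7)}.
\]

\medskip\noindent
\emph{Case $m=2$, $k\leq3$.} If $k=2$, nothing occurs (B1). If $k=3$, only
$\nu_6$ and $\nu_7$ can occur, and both are avoided if $\delta=1$ (B5).
Otherwise, avoiding $\nu_6$ means that some $s_i$ is at most $2$, say
$s_1\leq2$. Then $\nu_7$ is avoided if and only if
\[
\delta=2\ \text{(B4)},\quad\mbfa_1\not\succeq(2^2)\ \text{(B3)}
\quad\text{or}\quad s_2\leq4\ \text{(B2)}.
\]
For $k\leq3$, rows B10--B12 are contained in B1 and B3.

\medskip\noindent
\emph{Case $m=2$, $k\geq4$.} Avoiding $\nu_8$ means that some $s_i$ is $1$, say
$s_1=1$. This also rules out $\nu_6$ and $\nu_7$, and we are left with
\begin{align*}
\nu_9\text{ occurs}&\iff\mbfd\succeq(2^4),\ \ p_1\geq3,\ \ s_2\geq5;\\
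\nu_{10}\text{ occurs}&\iff k\geq5,\ \ p_1\geq2,\ \ s_2\geq3;\\
\nu_{11}\text{ occurs}&\iff k\geq7,\ \ p_1\geq3,\ \ \mbfa_2\succeq(2^2).
\end{align*}
All three are avoided if $p_1=1$ (B10), so let $p_1\geq2$. For $k=4$ only
$\nu_9$ matters, and it is avoided if and only if
\[
\delta=1\ \text{(B8)},\quad p_1=2\ \text{(B6)}\quad\text{or}\quad
s_2\leq4\ \text{(B7)};
\]
here B11 and B12 are contained in B7. For $k\geq5$, avoiding $\nu_{10}$ means
$s_2\leq2$, which rules out $\nu_9$ as well. Then $\nu_{11}$ is avoided if and
only if
\[
k\leq6\ \text{(B9)},\quad p_1=2\ \text{(B11)}\quad\text{or}\quad
\mbfa_2\not\succeq(2^2)\ \text{(B12)}.
\]
This accounts for all rows of both tables and completes the proof.
\end{proof}

\end{document}
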